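\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}

\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\FDP}{\textnormal{FDP}}
\newcommand{\FDR}{\textnormal{FDR}}
\newcommand{\hFDP}{\widehat{\textnormal{FDP}}}

\title{Sharp conditions and optimal corrections for interactive FDR control under structural constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We sharpen and correct the false discovery rate (FDR) guarantee for the selectively traversed accumulation rules (STAR) of Lei, Ramdas and Fithian. For a step accumulation function $h$, we replace their independence and density assumptions by one conditional mean inequality, which cannot be weakened. If the analyst does not consult the running sum, we also lower the finite-sample correction from $h(1)-\alpha$ to $h(1)-1$, and show that this is optimal up to rounding. For the default $h$ at level $0.05$, the least possible number of discoveries falls from 39 to 20. For every other $h$ with $h(0)=0$ the original guarantee is false. We restore it with a correction that grows as the square root of the number of rejections, and show that this order is necessary. Finally, we find the limiting worst-case FDR of STAR for $n$ Gaussian statistics with multiple correlations at most $\lambda/\log n$: it is $\min\{1,\alpha(1+e^{2\lambda})/2\}$.
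\end{abstract}

\noindent\emph{Keywords:} interactive multiple testing, masking, false discovery rate, accumulation test, dependence, leave-one-out argument

\section{Introduction}

An analyst who revises her plans after seeing the data usually forfeits her error guarantees. Masking methods avoid this by showing her one part of each observation and holding back another part for inference. Their usefulness depends on how much they assume about the data, and on how much power they give up to remain valid in finite samples.

Consider hypotheses $H_1,\ldots,H_n$ with $p$-values $p_1,\ldots,p_n$, and let $\cH_0$ index the true nulls. A rejection set $\cR$ has size $R=|\cR|$ and contains $V=|\cR\cap\cH_0|$ errors. Its false discovery proportion (FDP) is $V/R$, where $0/0=0$, and the FDR is the expectation of this ratio \citep{bh95}. The STAR procedure of \citet{lrf} lets the analyst shrink a candidate set $\cR_t$, within any structural constraint, until the running sum $S_t=\sum_{i\in\cR_t}h(p_i)$ is small relative to $|\cR_t|$. Their Theorem~1 asserts FDR control for every bounded non-decreasing accumulation function $h$, provided that the null $p$-values are independent and have non-decreasing densities. They note that the finite-sample correction makes the method powerless at small levels, and they pose robustness to dependence, especially negative dependence, as an open problem.

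This work addresses the assumptions, the correction and the range of $h$. For step functions we prove FDR control under a weaker assumption and with a smaller correction (Theorem~\ref{thm:main}). We show that the assumption is necessary (Proposition~\ref{prop:necessary}) and that the correction is optimal for analysts who do not consult $S_t$ (Theorem~\ref{thm:optimal}). For the other accumulation functions in use, the theorem of \citet{lrf} fails, even for an analyst who fixes her whole path at the outset (Theorem~\ref{thm:fail}). We give a valid correction of optimal order (Theorem~\ref{thm:general}). We then solve the robustness problem asymptotically for one-sided Gaussian tests (Theorem~\ref{thm:gauss}). As a by-product we disprove a conjecture of \citet{lb} on accumulation tests.

STAR combines the SeqStep+ procedure of \citet{bc} and the accumulation tests of \citet{lb} with the masking of \citet{lf}. The idea of replacing independence by a bound on conditional odds, through a leave-one-out argument, is due to \citet{bcs}. \citet{lc} give such a bound for Selective SeqStep+ with a fixed ordering. \citet{zhang} gives refined bounds and Gaussian counterexamples for the knockoff+ threshold, and \citet{gsr} use a leave-one-out substitution for an adaptive screening procedure. Our proof of Theorem~\ref{thm:main} starts from the same device. The smaller correction comes from a further step, which compares the sizes of the true and perturbed rejection sets. \citet{rk} show that the correction in Selective SeqStep+ cannot in general be lowered. That procedure discards the hypotheses with large $p$-values, which STAR must keep to respect its constraint, so the two results do not conflict. \citet{ramdas} enlarges the rejection sets of SeqStep+ and bounded accumulation tests, in the ordered setting, by e-closure. Our improvement is to the threshold itself, and it allows interaction and dependence.

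\section{Selectively Traversed Accumulation Rules}

\subsection{The framework}

Let $h:[0,1]\to[0,\infty)$ be non-decreasing with $\int_0^1h(p)\,dp=1$. After changing $h$ at countably many points, we may take it to be right-continuous, and continuous at $1$. Write $M=h(1)$ and assume $M>1$. We call $h$ a \emph{step function} if
\[
h(p)=M\,\1\{p\ge 1-1/M\}.
\]
A masking function is a measurable $g$ such that
\begin{equation}\label{eq:mask}
\E\{h(u)\mid g(u)\}=1\quad\text{almost surely, for }u\sim U[0,1].
\end{equation}
The default choice of \citet{lrf} is the step function with $M=2$ and $g(p)=\min(p,1-p)$. Let $x$ collect all covariates and any random seed used by the analyst. Let $\cK\ni\emptyset$ be the family of allowed rejection sets, and let $\alpha\in(0,1)$. We state the procedure with a general \emph{correction} $c(\cdot)$.

\begin{algo}\label{algo}
Start from $\cR_0=\{1,\ldots,n\}$. At step $t$, put $S_t=\sum_{i\in\cR_t}h(p_i)$. Stop and reject $\cR_t$ if it is empty or if
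\[
\hFDP_t=\frac{S_t+c(|\cR_t|)}{|\cR_t|}\le\alpha .
\]
Otherwise choose $\cR_{t+1}\subsetneq\cR_t$ in $\cK$ as a measurable function of
\[
x,\qquad \{g(p_i)\}_{i=1}^n,\qquad \cR_0,\ldots,\cR_t,\qquad (p_i)_{i\notin\cR_t},\qquad S_t .
\]
\end{algo}

The original procedure stops when $(M+S_t)/(1+|\cR_t|)\le\alpha$, which is the case $c\equiv M-\alpha$. We write $\tau$ for the final step. Our upper bounds hold for every $\cK$, and our counterexamples impose no constraint.

An update rule is \emph{blind} if it does not use its last argument, $S_t$. A blind analyst still sees every masked $p$-value, every unmasked $p$-value, and the fact that the procedure has not stopped. All the update rules proposed by \citet{lrf}, with canonical or model-assisted scores, are blind. A blind rule defines a complete path $\cR_0\supsetneq\cR_1\supsetneq\cdots\supsetneq\emptyset$, whatever the stopping rule.

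\subsection{False discovery rate control}

Let $\cA_i=\sigma\{x,g(p_i),(p_j)_{j\ne i}\}$. Our only distributional assumption is
\begin{equation}\label{eq:C}
\E\{h(p_i)\mid\cA_i\}\ge1\quad\text{almost surely, for every }i\in\cH_0. \tag{C}
\end{equation}

\begin{proposition}\label{prop:density}
Condition \eqref{eq:C} holds if each null $p$-value has a non-decreasing conditional density given $x$ and the other $p$-values.
\end{proposition}

This covers the assumptions of \citet{lrf}. It also covers dependent $p$-values, such as those obtained from their model by conditioning on any increasing event. Condition \eqref{eq:C} survives conditioning on $x$ and all the masked $p$-values, so the guarantees below that assume it also hold conditionally on these, as in the original theorem. All proofs are in Appendix~\ref{app}.

For a step function, we measure departures from \eqref{eq:C} by
\[
\kappa=\max\left\{1,\ \max_{i\in\cH_0}\frac{1-\pi_i}{(M-1)\pi_i}\right\},\qquad \pi_i=\P\{h(p_i)=M\mid\cA_i\}.
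\]
Condition \eqref{eq:C} says that $\kappa=1$ almost surely.

\begin{theorem}\label{thm:main}
Let $h$ be a step function and assume \eqref{eq:C}. Then Algorithm~\ref{algo} has $\FDR\le\alpha$ in each of the following cases:
\begin{enumerate}
\item[(i)] the update rule is blind and $c\equiv M-1$;
\item[(ii)] the update rule is arbitrary and $c\equiv M-\alpha$;
\item[(iii)] the update rule is arbitrary, $M=2$ and $c\equiv5/3$.
\end{enumerate}
Without \eqref{eq:C}, we have $\FDR\le\alpha\,\E\kappa$ in case (i) and $\FDR\le\alpha\{1+(M-1)\E\kappa\}/M$ in case (ii).
\end{theorem}

Case (ii) is the original procedure under the weaker assumption. With the same update rule, case (i) always rejects a superset of the original rejection set, and so does case (iii) when $\alpha\le1/3$.

We turn to optimality. By a \emph{standard model} we mean one with independent uniform null $p$-values and constant non-null $p$-values. Such models satisfy the assumptions of \citet{lrf}.

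\begin{theorem}\label{thm:optimal}
Let $h$ be a step function.
\begin{enumerate}
\item[(i)] If $\alpha\le1/(2+\log M)$ and $c<M-1-\alpha$ is constant, then some blind rule has $\FDR>\alpha$ in a standard model.
\item[(ii)] Fix integers $j\ge0$ and $N\ge1$. Suppose that a stopping rule always stops when $S_t=Mj$ and $|\cR_t|\ge N$, and that it has $\FDR\le\alpha$ along every deterministic path in every standard model. Then
\[
N\ge(1-\alpha)\,\frac{Mj+M-1}{\alpha}-M .
\]
\item[(iii)] For $M=2$, $c\equiv1$ and $\alpha=0.1$, some rule that is not blind has $\FDR=36\alpha/35$ in a standard model.
\end{enumerate}
\end{theorem}

Lowering $c$ by $\alpha$ moves the stopping boundary by one hypothesis. So part (i) shows that $M-1$ is optimal up to rounding at each fixed level in the stated range. Letting $\alpha\to0$ in part (ii) shows that an estimator $\phi(S_t)/|\cR_t|$ can be valid at all levels only if $\phi(S_t)\ge S_t+M-1$ everywhere. The estimator of Theorem~\ref{thm:main}(i) is therefore the pointwise smallest one of this form. Part (iii) shows that blindness is needed.

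Condition \eqref{eq:C} cannot be weakened either, in any class of distributions that contains the standard models and is closed under combining independent problems.

\begin{proposition}\label{prop:necessary}
Let $h(0)=0$ and $c(r)=o(r)$, and suppose that a distribution violates \eqref{eq:C}. Then, for every $\alpha$, some blind rule has $\FDR>\alpha$ on a problem made of independent copies of that distribution and a standard model.
\end{proposition}

\subsection{Masking functions}\label{sec:mask}

For general $h$, Theorem~2 of \citet{lrf} constructs a mask $g(p)=\min\{p,s(p)\}$ satisfying \eqref{eq:mask}, where $s$ is continuous and strictly decreasing with $s(0)=1$ and $s(1)=0$. We call it the \emph{reflection mask}.

With this mask the running sum can reveal all the data. Take $h(p)=2p$, for which $g(p)=\min(p,1-p)$, and let all $p$-values be independent and uniform. Then
\[
S_0=n+\sum_{i=1}^n\epsilon_i\{1-2g(p_i)\},\qquad \epsilon_i=\operatorname{sign}(p_i-1/2).
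\]
The $2^n$ possible signed sums are almost surely distinct, so the analyst can recover every $p_i$ at step $0$. She may then choose $\cR_1=\{i:p_i\le\alpha/4\}$, for which $S_1\le\alpha|\cR_1|/2$. The FDR of the original procedure thus tends to $1$ as $n\to\infty$.

The gap in the original proof is of the same kind. Its filtration contains both the indexed values $g(p_i)$ and the unordered set of masked null $p$-values, and together these identify each of them. One might hope that hiding $S_t$ repairs the theorem, but it does not.

\begin{theorem}\label{thm:fail}
Suppose that $h(0)=0$, that $h$ is not a step function, and that $g$ is the reflection mask. Fix any $\alpha\in(0,1)$ and any correction $c(r)=o(r^{1/2})$. Then $\FDR>\alpha$ in some standard model, for a path that depends only on the masked $p$-values. If $h$ is continuous, the same holds for $c(r)=\{\alpha(M-1)r\}^{1/2}/5$.
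\end{theorem}

Among accumulation functions with $h(0)=0$ and their reflection masks, Theorem~1 of \citet{lrf} is therefore true exactly for the step functions. In particular it fails for their truncated ForwardStop and HingeExp functions, while their main-text examples, which use a step function, are unaffected. The cause is that \eqref{eq:mask} fixes the conditional mean of $h(u)$ but not its conditional variance, and an analyst can exploit unequal variances. The next theorem supplies a guarantee for all $h$.

\begin{theorem}\label{thm:general}
Let $h$ be any accumulation function, let the update rule be blind, and assume \eqref{eq:C}.
\begin{enumerate}
\item[(i)] If $c(r)=\{8\alpha(M-1)r/3\}^{1/2}$, then $\FDR\le\alpha$.
\item[(ii)] If $c\equiv M-\alpha$, as in the original procedure, then $\FDR\le\pi^2\alpha/6$.
\end{enumerate}
\end{theorem}

For continuous $h$ with $h(0)=0$ and the reflection mask, Theorem~\ref{thm:fail} shows that the correction in part (i) is optimal up to an absolute constant, uniformly in $h$ and $\alpha$.

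\section{Implementation}

Only the stopping rule changes, so existing update rules can be used as they are. The oracle should report whether the procedure has stopped, and should withhold $S_t$ and $\hFDP_t$. Table~\ref{tab} lists the options. We recommend the third row.

\begin{table}[ht]
\centering
\begin{tabular}{lllc}
\toprule
Function $h$ & Update rule & Correction & Least number of discoveries\\
\midrule
step & arbitrary & $2-\alpha$ (original) & 39\\
step & arbitrary & $5/3$ & 34\\
step & blind & $1$ & 20\\
general & blind & $(8\alpha r/3)^{1/2}$ & 54\\
\bottomrule
\end{tabular}
\caption{Corrections that are valid under \eqref{eq:C} when $M=2$, and the smallest size of a non-empty rejection set at $\alpha=0.05$.}\label{tab}
\end{table}

Randomization removes the need for the square-root correction. Draw independent uniform variables $u_i$, and replace $h(p_i)$ by $M\1\{u_i\le h(p_i)/M\}$ in $S_t$. After adding $(u_j)_{j\ne i}$ to $\cA_i$, the proof of Theorem~\ref{thm:main} applies unchanged, for any $h$. The same rounding appears as a proof device in \citet{lb} and \citet{lrf}. Here it has to be carried out by the oracle.

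\section{Example 1: dependent Gaussian statistics}

\subsection{Problem setup}

Let $z\sim N(\mu,\Sigma)$, where $\Sigma$ is a non-singular correlation matrix, $\mu_i=0$ for nulls and $\mu_i>0$ otherwise. Put $p_i=1-\Phi(z_i)$, let $x$ be independent of $z$, and use the default $h$ and $g$. The multiple correlation of $z_i$ with the other coordinates is
\[
r_i=\{1-1/(\Sigma^{-1})_{ii}\}^{1/2}.
\]
Let $W_n(r)$ be the supremum of the FDR of the original procedure over all update rules and all $(\mu,\Sigma)$ with $\max_{i\in\cH_0}r_i\le r$.

\subsection{Worst-case false discovery rate}

\begin{theorem}\label{thm:gauss}
If $r<1/3$ and $\beta=2r/(1-r)$, then
\[
W_n(r)\le\frac{\alpha}{2}\left(1+\frac{n^\beta}{1-\beta}\right),
\]
and on the same models every blind rule with $c\equiv1$ has $\FDR\le\alpha n^\beta/(1-\beta)$. If $r=r(n)$ satisfies $r\log n\to\lambda\in[0,\infty]$, then
\[
W_n(r)\to\min\left\{1,\ \frac{\alpha(1+e^{2\lambda})}{2}\right\}.
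\]
The limit is the same if we allow only blind rules and non-positive correlations.
\end{theorem}

STAR is thus asymptotically valid over these models when $r\log n\to0$, and not otherwise. Negative dependence gives no protection, since any fixed negative correlation within pairs lets the FDR approach $1$. The encouraging experiment of \citet{lrf} uses equal correlations $\rho=-0.5/n$. There $r_i^2=(n-1)\rho^2/\{1+(n-2)\rho\}\le1/(2n)$, so Theorem~\ref{thm:gauss} gives $\FDR\le\alpha\{1+O(n^{-1/2}\log n)\}$ for every analyst.

\section{Example 2: ordered testing}

A fixed ordering is a blind rule. For any cutoff $p_*\in(0,1)$, Theorem~\ref{thm:main}(i) allows us to reject $H_1,\ldots,H_k$ for the largest $k$ such that
\[
\frac{p_*+\#\{i\le k:p_i\ge p_*\}}{k}\le(1-p_*)\alpha .
\]
SeqStep+ has $1$ in place of the first $p_*$ and $k+1$ in the denominator, and never rejects more.

The optimal correction $M-1$ is the variance of $h(u)$, so it is natural to ask whether a second moment suffices for general $h$ when there is no masking. Conjecture~1 of \citet{lb} is a statement of this kind. It concerns uniform nulls that are independent of each other and of the non-nulls, and the rule that rejects the first $\hat k=\max\{k:\sum_{i\le k}h(p_i)\le\alpha k\}$ hypotheses. It asserts that
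\begin{equation}\label{eq:LB}
\int_0^1h(p)^2\,dp\le C\quad\Longrightarrow\quad\E\left(\frac{V}{C/\alpha+\hat k}\right)\le\alpha .
\end{equation}

\begin{proposition}\label{prop:LB}
Implication \eqref{eq:LB} fails at $\alpha=0.1$ for a bounded non-decreasing $h$.
\end{proposition}

\section{Discussion}

\emph{Knockoff statistics.} The proof of Theorem~\ref{thm:main} uses only a two-valued score and its conditional probabilities. It applies to knockoff statistics $W_i$, with $|W_i|$ in place of $g(p_i)$ and $2\cdot\1\{W_i\le0\}$ in place of $h(p_i)$. Structured selection with a blind rule can then return as few as $\lceil1/\alpha\rceil$ variables, the same minimum as the unconstrained knockoff+ filter.

\medskip
\noindent\emph{Remaining gaps.} We have not found the best constant in front of $\{\alpha(M-1)r\}^{1/2}$: the value $(8/3)^{1/2}$ works and $1/5$ does not. Nor have we found the best correction for rules that use the running sum: when $M=2$, the value $5/3$ works and $1$ does not. Theorem~\ref{thm:fail} does not cover $h(0)>0$. Finally, our optimality results concern thresholds on $S_t$ and $|\cR_t|$. They do not exclude gains from procedures that use more of the data, such as e-closure.

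\newpage
\appendix
\begin{center}{\Large\bf Supplementary Materials}\end{center}

\section{Technical Proofs}\label{app}

Throughout, $Y_i=h(p_i)$. We regard an update rule as defined for all values of its arguments, returning $\emptyset$ wherever it was unspecified.

\subsection{Proof of Proposition~\ref{prop:density}}

\begin{proof}
Condition on $x$ and $(p_j)_{j\ne i}$, and let $f$ be the conditional density of $p_i$. By Bayes' formula, the conditional mean of $Y_i$ given $g(p_i)=q$ is
\[
\frac{\E\{h(u)f(u)\mid g(u)=q\}}{\E\{f(u)\mid g(u)=q\}},\qquad u\sim U[0,1].
\]
Two non-decreasing functions of one random variable have non-negative covariance. So the ratio is at least $\E\{h(u)\mid g(u)=q\}=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

For real $w$, consider the run in which the oracle unmasks the true $p$-values but replaces $S_t$ by $w-\sum_{j\notin\cR_t}Y_j$, in both the stopping rule and the update rule. Let $\cR[w]$ be its output. The true output is $\cR=\cR[S_0]$.

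\begin{lemma}\label{lem:loo}
If $w$ is $\cA_i$-measurable, then the event $\{i\in\cR[w]\}$ belongs to $\cA_i$, and on this event $\cR[w]$ is $\cA_i$-measurable.
\end{lemma}

\begin{proof}
While $i\in\cR_t$, the decision to stop and the choice of $\cR_{t+1}$ use only $\cA_i$-measurable inputs. The run can therefore be reproduced from $\cA_i$ until it either stops or removes $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $Y_i=Mb_i$ with $b_i\in\{0,1\}$. Let $Z$ and $U$ count the nulls in $\cR$ with $b_i=0$ and $b_i=1$ respectively, so that $V=Z+U$. Let $\cR'=\cR[S_0-M]$, with size $R'$, and let $U'$ count its nulls with $b_i=1$. The stopping rule gives
\begin{equation}\label{eq:stop}
MU+c\le\alpha R\ \text{ if }R>0,\qquad MU'-M+c\le\alpha R'\ \text{ if }R'>0 .
\end{equation}

We may assume $\E\kappa<\infty$, so that $\pi_i>0$ almost surely. Fix $d\in\{0,1\}$, and for $i\in\cH_0$ put
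\[
f_i=\frac{\1\{i\in\cR[S_0-Y_i]\}}{|\cR[S_0-Y_i]|+d}.
\]
This is $\cA_i$-measurable by Lemma~\ref{lem:loo}. Hence
\[
\E\{(1-b_i)f_i\}=\E\left(\frac{1-\pi_i}{\pi_i}\,b_if_i\right)\le(M-1)\,\E(\kappa b_if_i).
\]
The set $\cR[S_0-Y_i]$ equals $\cR$ when $b_i=0$ and equals $\cR'$ when $b_i=1$. Summing over the nulls gives
\begin{equation}\label{eq:swap}
\E\left(\frac{Z}{R+d}\right)\le(M-1)\,\E\left(\frac{\kappa U'}{R'+d}\right).
\end{equation}

\emph{Case (i).} Take $d=0$. Since $\kappa\ge1$, it suffices to prove the pathwise inequality
\begin{equation}\label{eq:path}
(M-1)\frac{U'}{R'}+\frac UR\le\alpha .
\end{equation}
The rule is blind, so both runs follow the same path, and the run with the smaller sum stops no later. Thus $\cR\subseteq\cR'$. If $R>0$, then \eqref{eq:stop} with $c=M-1$ bounds the left side of \eqref{eq:path} by
\[
\frac{M-1}{M}\left(\alpha+\frac1{R'}\right)+\frac1M\left(\alpha-\frac{M-1}{R}\right)
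=\alpha+\frac{M-1}{M}\left(\frac1{R'}-\frac1R\right)\le\alpha .
\]
If $R=0$ and $U'\ge1$, then $(M-1)U'\le MU'-1\le\alpha R'$. If $R=0$ and $U'=0$, the left side is zero. This proves \eqref{eq:path}.

\emph{Case (ii).} With $c=M-\alpha$, \eqref{eq:stop} gives $U'/(R'+1)\le\alpha/M$, and also $(U+1)/(R+1)\le\alpha/M$ when $R>0$. Since $V/R\le(V+1)/(R+1)$, we have $\FDP\le Z/(R+1)+\alpha/M$. Now apply \eqref{eq:swap} with $d=1$.

\emph{Case (iii).} Put $k=U+1$ and
\[
e_1=\frac Zk,\qquad e_2=\frac{Z(Z-1)}{k(k+1)} .
\]
We first show that $\E e_j\le1$ for $j=1,2$. For a set $I$ of $j$ nulls, let $\cR_I=\cR[S_0-\sum_{i\in I}Y_i]$. Let $U_I$ count the nulls in $\cR_I\setminus I$ with $b_i=1$, and put $f_I=\1\{I\subseteq\cR_I\}/\binom{U_I+j}{j}$. By Lemma~\ref{lem:loo}, $f_I$ is $\cA_i$-measurable for each $i\in I$. Using $\pi_i\ge1/2$ for one coordinate at a time,
\[
\E\Big\{f_I\prod_{i\in I}(1-b_i)\Big\}\le\E\Big(f_I\prod_{i\in I}b_i\Big).
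\]
Sum over $I$. On the left $\cR_I=\cR$, and the terms add up to $\binom Zj/\binom{U+j}{j}=e_j$. On the right $\cR_I=\cR[S_0-2j]$. If this set has $U''$ nulls with $b_i=1$, there are $\binom{U''}{j}$ non-zero terms, each equal to $1/\binom{U''}{j}$. Hence $\E e_j\le1$.

By \eqref{eq:stop}, $\FDP/\alpha\le V/(2U+5/3)=3(Z+k-1)/(6k-1)$. It remains to check that
\[
\frac{3(Z+k-1)}{6k-1}\le\frac{6+3e_1+e_2}{10}.
\]
After clearing denominators this reads
\[
(6k-1)Z^2-(12k^2+21k+2)Z+6k(k+1)(k+4)\ge0 .
\]
For $k=1$ the left side is $5(Z-3)(Z-4)$, which is non-negative at integers. For $k\ge2$ its discriminant, $-192k^3+33k^2+180k+4$, is negative.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:optimal}}

\begin{proof}
Call a null \emph{large} if $Y_i=M$. In parts (i) and (ii) all non-null $p$-values are $0$.

\emph{Part (i).} Let $r(j)=\lceil(Mj+c)/\alpha\rceil$ and $K=\lfloor M/\alpha\rfloor\ge2$. A non-empty set with $j$ large nulls is rejected exactly when its size is at least $r(j)$, and $r(j)-r(j-1)\ge K$. Take $k$ nulls, with $k\to\infty$, and put $j_0=\lfloor k/M-k^{2/3}\rfloor$. Add non-nulls so that $n=r(j_0)$; their number is of order $k$.

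The analyst works in rounds, each of which lowers the size from $r(j)$ to $r(j-1)$. In a round she removes nulls one at a time, in a fixed order, until she has either seen a large one or removed $K-1$. In one further step she removes the next null together with enough non-nulls to reach size $r(j-1)$. After $L=\lceil k^{3/4}\rceil$ rounds she removes everything.

Let $U_t$ count the large nulls in $\cR_t$. If a round starts at size $r(j)$ with $U_t>j$, then $U_t\ge j$ until its last step, so the procedure cannot stop before then. After that step $U_t\ge j-1$, and the procedure stops exactly when $U_t=j-1$. The numbers of large nulls removed in different rounds are independent and identically distributed in $\{0,1,2\}$, with mean
\[
1-(1-1/M)^{K-1}+1/M>1,
\]
because $(K-1)/M>1/\alpha-2\ge\log M$. By Hoeffding's inequality, with probability $1-o(1/k)$ we have $j_0<U_0\le j_0+2k^{2/3}$, and the $L$ rounds would remove more than $L+2k^{2/3}$ large nulls. On this event the procedure stops within $L$ rounds, with $R=r(U_\tau)<(S_\tau+c+\alpha)/\alpha$.

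Let $\bar Y_t$ be the mean of $Y_i$ over the nulls in $\cR_t$. By exchangeability it is a martingale in the filtration generated by $S_0$ and the unmasked values. Let $\bar Y$ be its value at $\tau$ or at the end of round $L$, whichever comes first. Optional stopping gives
\[
\E\bar Y=1,\qquad \E(\bar Y-1)^2\ge\E(\bar Y_0-1)^2=(M-1)/k .
\]
On the event above, $V=k-O(k^{3/4})$ and $\bar Y=1+O(k^{-1/4})$. Hence, uniformly on that event,
\[
\frac{\FDP}{\alpha}\ge\frac1{\bar Y+(c+\alpha)/V}=1-(\bar Y-1)-\frac{c+\alpha}{k}+\{1+o(1)\}(\bar Y-1)^2+o(1/k).
\]
As $\bar Y$ is bounded, $\FDR/\alpha\ge1+\{M-1-\alpha-c+o(1)\}/k$. This exceeds $1$ for large $k$.

\emph{Part (ii).} Take $N$ non-nulls and the first $m$ terms of an infinite sequence of uniform nulls. Remove the nulls one at a time, from last to first. Let $G$ be the number of nulls that precede the $(j+1)$th large one. If $G<m$, the path contains a set with $G$ nulls, sum $Mj$ and size at least $N$. The procedure stops there or earlier, so $\FDP\ge G/(N+G)$. Letting $m\to\infty$ gives $\E\{G/(N+G)\}\le\alpha$.

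The variable $G$ has mean $\mu=Mj+M-1$ and variance $(j+1)M(M-1)\le M\mu$. By the Cauchy--Schwarz inequality,
\[
\mu^2\le\E\left(\frac{G}{N+G}\right)\E\{G(N+G)\}\le\alpha\mu(N+\mu+M),
\]
which rearranges to the claim.

\emph{Part (iii).} Take three nulls, 67 non-nulls equal to $0$ and ten non-nulls equal to $1$. The procedure does not stop at step $0$, and $S_0$ reveals the number $U$ of large nulls. The analyst keeps the three nulls and $10(1+2U)-3$ of the zeros, and the procedure stops. Then
\[
\FDR=\alpha\,\E\left(\frac3{1+2U}\right)=\frac{3\alpha}{8}\left(1+\frac33+\frac35+\frac17\right)=\frac{36}{35}\,\alpha .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:necessary}}

\begin{proof}
There are a null $i$ and an event $B\in\cA_i$ of positive probability with $\gamma=\E(Y_i\mid B)<1$. Choose $\theta\in(\alpha,1)$ with $\theta\gamma<\alpha$. Combine $v^2$ copies of the distribution, $v^3$ uniform nulls and $\lceil v(1-\theta)/\theta\rceil$ non-nulls equal to $0$, and let $v\to\infty$.

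At the first step, remove from each copy every hypothesis except the $i$th. This shows in which copies $B$ occurred. With probability tending to one there are at least $v$ of them. At the second step, keep only the $i$th hypothesis from the first $v$ such copies, together with the added non-nulls. By the law of large numbers, $\hFDP_0$ and $\hFDP_1$ tend to $1$ in probability, while $\hFDP_2\to\theta\gamma<\alpha$. Hence $\FDR\to\theta>\alpha$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fail}}

\begin{proof}
\emph{Step 1: two groups with different variances.} Let $p_*$ be the fixed point of $s$. For $0<q<p_*$, the preimage $g^{-1}(q)$ consists of $q$ and $\tilde q=s^{-1}(q)>p_*$. By \eqref{eq:mask} and monotonicity, $h(q)\le1\le h(\tilde q)$, and the conditional variance of $h(u)$ given $g(u)=q$ is
\[
\nu(q)=\{1-h(q)\}\{h(\tilde q)-1\}.
\]
Both factors are non-negative and non-increasing, and $\nu(0+)=M-1$. If also $\nu(p_*-)=M-1$, then $h=0$ on $(0,p_*)$ and $h=M$ on $(p_*,1)$, so that $h$ is a step function. Hence $\nu(p_*-)<M-1$. If $h$ is continuous, then $\nu(p_*-)=0$.

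For small $\delta$, let $A=(0,\delta)$ and $B=(p_*-\delta,p_*)$. Given $g(u)\in A$ or $g(u)\in B$, the variable $h(u)$ has mean $1$ and variance $a$ or $b$ respectively, where $a>b$. As $\delta\to0$ we have $a\to M-1$ and $b\to\nu(p_*-)$.

\emph{Step 2: the path.} We treat both claims together by writing $c(r)=\{C+o(1)\}(\alpha r)^{1/2}$. Let $k\to\infty$, and put
\[
\ell=\lceil k^{2/3}\rceil,\qquad v_1=2k,\qquad v_2=k,\qquad N_j=\lceil(1-\alpha)v_j/\alpha\rceil .
\]
The model has $N_1$ non-nulls equal to $0$, and its nulls are the first $k^2$ terms of an infinite uniform sequence. List the first $k$ terms of that sequence with $g(p_i)\in B$, followed by the first $k+\ell$ with $g(p_i)\in A$. Relabel their scores as $Y_1,\ldots,Y_{2k+\ell}$. These are independent with mean $1$. Put $X_v=\sum_{i\le v}(1-Y_i)$.

Let $\cR(j,d)$ consist of the first $N_j$ non-nulls and the first $v_j+d$ listed nulls. After $\cR_0$, the path runs through
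\[
\cR(1,\ell),\ \cR(1,\ell-1),\ldots,\cR(1,0),\qquad \cR(2,\ell),\ \cR(2,\ell-1),\ldots,\cR(2,-\ell),\qquad\emptyset .
\]
If the list is not contained in the first $k^2$ terms, the path goes directly to $\emptyset$. It depends only on the masked $p$-values.

\emph{Step 3: where the procedure stops.} Let $\mathcal E$ be the event that the list is contained in the first $k^2$ terms, that $\hFDP_0>\alpha$, and that
\[
|X_{v_j}|\le k^{0.6},\qquad |X_{v_j+d}-X_{v_j}|\le k^{0.4}\qquad(j=1,2;\ |d|\le\ell).
\]
Hoeffding's inequality gives $\P(\mathcal E^c)=o(1/k)$. All error terms below are uniform on $\mathcal E$.

Put $D_j=X_{v_j}-Cv_j^{1/2}$. The set $\cR(j,d)$ has sum $v_j+d-X_{v_j+d}$, and $\alpha|\cR(j,d)|=v_j+\alpha d+O(1)$. So its stopping condition has the form
\[
(1-\alpha)d\le D_j+o(k^{1/2}),
\]
and its FDP equals $\alpha+\alpha(1-\alpha)d/v_j+o(k^{-1/2})$. The condition fails at $d=\ell$ and holds at $d=-\ell$. The procedure therefore stops at some $\cR(J,d)$ such that the condition failed at $\cR(J,d+1)$. It follows that $(1-\alpha)d=D_J+o(k^{1/2})$, and so
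\[
\FDP=\alpha+\alpha D_J/v_J+o(k^{-1/2}).
\]
Moreover, the events $\{J=1\}$ and $\{D_1>0\}$ agree unless $D_1$ lies in a fixed interval of length $o(k^{1/2})$ about zero.

\emph{Step 4: the limit.} The pair $k^{-1/2}(X_{2k},X_k)$ converges in distribution to a centred Gaussian pair $(\xi_1,\xi_2)$ with variances $a+b$ and $b$ and covariance $b$. Its second moments are bounded, so it is uniformly integrable. Put $\zeta=C\{2/(a+b)\}^{1/2}$, and let $\varphi$ be the standard normal density. Using $\E(\xi_2\mid\xi_1)=b\xi_1/(a+b)$, we obtain
\begin{align*}
k^{1/2}\left(\frac{\FDR}{\alpha}-1\right)&\to
\E\left[\frac{\xi_1-\sqrt2C}{2}\,\1\{\xi_1>\sqrt2C\}+(\xi_2-C)\,\1\{\xi_1\le\sqrt2C\}\right]\\
&=\frac{a-b}{2(a+b)^{1/2}}\,\varphi(\zeta)-C\left\{\Phi(\zeta)+\frac{1-\Phi(\zeta)}{\sqrt2}\right\}.
\end{align*}
For $C=0$ this is positive, which proves the first claim. For continuous $h$ and $C=(M-1)^{1/2}/5$, let $\delta\to0$. Then $\zeta\to\sqrt2/5$. The first term tends to a number above $0.19(M-1)^{1/2}$, and the subtracted term to a number below $0.18(M-1)^{1/2}$. So the limit is positive for small $\delta$.
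\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

Let $Y_1^*,Y_2^*,\ldots$ be independent, equal to $M$ with probability $1/M$ and to $0$ otherwise. Put $S_k^*=Y_1^*+\cdots+Y_k^*$. The next lemma compares the procedure with this random walk. The comparison holds even conditionally on the procedure having run for a long time, because failing to stop can only favour larger scores.

\begin{lemma}\label{lem:compare}
Assume \eqref{eq:C} and let the update rule be blind. Suppose that $\psi(k,\cdot)$ is continuous, convex and non-increasing on $[0,\infty)$ for each integer $k\ge0$. Then, for every $y>0$,
\[
\E\big[\psi(V,S_\tau)\1\{\alpha R\le y\}\big]\le\P(\alpha R\le y)\ \E\sup_{k\ge0}\psi(k,S_k^*).
\]
\end{lemma}

\begin{proof}
Let $t_y$ be the first $t$ on the complete path with $\alpha|\cR_t|\le y$. Let $B=\{\alpha R\le y\}=\{\tau\ge t_y\}$, and assume $\P(B)>0$. List the nulls as $i_1,\ldots,i_m$ in the order in which the complete path removes them, breaking ties by index. Put $\tilde Y_j=Y_{i_j}$ if $i_j\in\cR_{t_y}$, and $\tilde Y_j=M$ otherwise. We claim that
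\begin{equation}\label{eq:sub}
\E(\tilde Y_j\mid\tilde Y_1,\ldots,\tilde Y_{j-1},B)\ge1 .
\end{equation}

Let $f$ be bounded, measurable and non-negative. For $i\in\cH_0$ put
\[
w_i=f(\tilde Y_1,\ldots,\tilde Y_{j-1})\,\1\{i_j=i,\ i\in\cR_{t_y}\}.
\]
The path, up to and including the step that removes $i$, is determined by $\cA_i$. So $w_i$ is $\cA_i$-measurable. When $i\in\cR_{t_y}$, every earlier set contains $i$, and not stopping at that set imposes a strict lower bound on $Y_i$. On $\{i\in\cR_{t_y}\}$ we therefore have $B=\{Y_i>\beta_i\}$ for some $\cA_i$-measurable $\beta_i\ge-\infty$. The variable $(Y_i-1)\1\{Y_i>\beta_i\}$ is at least $0$ if $\beta_i\ge1$, and at least $Y_i-1$ if $\beta_i<1$. By \eqref{eq:C}, its conditional mean given $\cA_i$ is non-negative. Hence
\[
\E\{(\tilde Y_j-1)f(\tilde Y_1,\ldots,\tilde Y_{j-1})\1_B\}\ge\sum_{i\in\cH_0}\E\big[w_i(Y_i-1)\1\{Y_i>\beta_i\}\big]\ge0,
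\]
which proves \eqref{eq:sub}.

On $B$, the rejected nulls are the last $V$ in the list, and they all lie in $\cR_{t_y}$. Since non-null scores are non-negative, $\psi(V,S_\tau)\le F(\tilde Y_1,\ldots,\tilde Y_m)$ on $B$, where
\[
F(y_1,\ldots,y_m)=\max_{0\le k\le m}\psi\Big(k,\sum_{j>m-k}y_j\Big).
\]
This function is convex and non-increasing in each coordinate. If $\phi$ is convex and non-increasing, and $Y\in[0,M]$ has mean at least $1$, then bounding $\phi$ by its chord gives $\E\phi(Y)\le\E\phi(Y_1^*)$. Work conditionally on $B$, and use this inequality with \eqref{eq:sub} to replace $\tilde Y_m,\tilde Y_{m-1},\ldots,\tilde Y_1$ in turn by independent copies of $Y_1^*$. The result is
\[
\E\{F(\tilde Y_1,\ldots,\tilde Y_m)\mid B\}\le\E F(Y_1^*,\ldots,Y_m^*)\le\E\sup_{k\ge0}\psi(k,S_k^*).\qedhere
\]
\end{proof}

We also use the inequality of \citet{kingman}. If a random walk starts at $0$ and has independent identically distributed steps with mean $-\mu<0$ and variance $\sigma^2$, then its supremum has expectation at most $\sigma^2/(2\mu)$.

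\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $T_j$ be the index of the $j$th non-zero $Y_k^*$, with $T_0=0$. The gaps $G_j=T_j-T_{j-1}$ are independent and geometric, with mean $M$ and variance $M(M-1)$.

\emph{Part (i).} For $\eta>0$, the supremum of $k-(1+\eta)S_k^*$ may be taken over the indices $k=T_j-1$. Thus
\[
\sup_{k\ge0}\{k-(1+\eta)S_k^*\}=G_1-1+\sup_{j\ge1}\sum_{l=2}^j\{G_l-(1+\eta)M\}.
\]
By Kingman's inequality its mean is at most $(M-1)\{1+1/(2\eta)\}$. Lemma~\ref{lem:compare} then gives, for all $y,\eta>0$,
\begin{equation}\label{eq:layer}
\E\left[\left\{V-(1+\eta)S_\tau-(M-1)-\frac{M-1}{2\eta}\right\}\1\{\alpha R\le y\}\right]\le0 .
\end{equation}

Put $C=\{8(M-1)/3\}^{1/2}$ and $a=\max(\alpha R,C^2)$. If $R>0$, the stopping rule says that $S_\tau+C(\alpha R)^{1/2}\le\alpha R$, which forces $a=\alpha R$. If $R=0$, then $V=S_\tau=0$ and $a=C^2$. In both cases, with $\zeta=Ca^{-1/2}$,
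\[
\FDP=\alpha V/a,\qquad S_\tau/a\le1-\zeta .
\]
In \eqref{eq:layer} take $\eta=3C/(4y^{1/2})$, so that $(M-1)/(2\eta)=Cy^{1/2}/4$. For $y\ge C^2$ the indicator equals $\1\{a\le y\}$. Multiply by $y^{-2}$ and integrate over $y\ge C^2$. Fubini's theorem gives
\begin{align*}
\E\left(\frac Va\right)&\le\E\left\{\frac{S_\tau}{a}\left(1+\frac\zeta2\right)+\frac{3\zeta^2}{8}+\frac\zeta2\right\}\\
&\le\E\left\{(1-\zeta)\left(1+\frac\zeta2\right)+\frac{3\zeta^2}{8}+\frac\zeta2\right\}=\E\left(1-\frac{\zeta^2}{8}\right)\le1 .
\end{align*}

\emph{Part (ii).} We bound the FDR by an expected supremum, as \citet{ks} do for knockoffs. The stopping rule gives $\FDP\le\alpha(1+V)/(M+S_\tau)$. By Lemma~\ref{lem:compare} with $y=\alpha n$,
\[
\frac{\FDR}{\alpha}\le\E\sup_{k\ge0}\frac{1+k}{M+S_k^*}=\E\sup_{j\ge1}\frac{T_j}{Mj}.
\]
Let $\Gamma_j$ be the sum of the first $T_j$ terms of an independent sequence of exponential variables with mean $1/M$. The $\Gamma_j$ are the arrival times of a unit Poisson process $\Pi$, and $\E(\Gamma_j\mid T_1,T_2,\ldots)=T_j/M$. By Jensen's inequality, the last display is at most $\E\sup_j\Gamma_j/j$.

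Now $\sup_j\Gamma_j/j>w$ exactly when $\Pi(wj)<j$ for some $j$. This is the random-walk criterion for extinction of a branching process with Poisson$(w)$ offspring. Its probability $q(w)$ equals $1$ for $w\le1$, and for $w>1$ it is the root in $(0,1)$ of $w=-\log q/(1-q)$. Therefore
\[
\E\sup_{j\ge1}\frac{\Gamma_j}{j}=\int_0^\infty q(w)\,dw=\int_0^1\frac{-\log q}{1-q}\,dq=\frac{\pi^2}{6}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gauss}}

\begin{proof}
\emph{Upper bound.} A null with $r_i=0$ has $\pi_i=1/2$ and does not affect $\kappa$, so consider one with $r_i>0$. Given the other coordinates, $z_i\sim N(r_iw_i,1-r_i^2)$, where $w_i$ is a standard normal affine function of them. The masked $p$-value carries the same information as $|z_i|$, and $Y_i=0$ exactly when $z_i>0$. Hence
\begin{equation}\label{eq:odds}
\frac{1-\pi_i}{\pi_i}=\exp\left(\frac{2r_iw_i|z_i|}{1-r_i^2}\right).
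\end{equation}
The covariance matrix of $(z_i,w_i)$ has eigenvalues $1\pm r_i$. So $2|z_iw_i|\le z_i^2+w_i^2\le2(1+r_i)E_i$ for a standard exponential variable $E_i$, and \eqref{eq:odds} is at most $e^{\beta E_i}$. A union bound gives $\P(\kappa>t)\le nt^{-1/\beta}$ for $t\ge1$. Therefore
\[
\E\kappa\le n^\beta+\int_{n^\beta}^\infty nt^{-1/\beta}\,dt=\frac{n^\beta}{1-\beta}.
\]
Theorem~\ref{thm:main} gives both finite-sample bounds. If $r\log n\to\lambda<\infty$, then $n^\beta/(1-\beta)\to e^{2\lambda}$, which gives the upper half of the limit.

\emph{Lower bound.} Since $W_n(r)$ is non-decreasing in $r$, it suffices to treat $\lambda<\infty$. Fix $\epsilon\in(0,1)$, put $\omega=e^{2\lambda(1-\epsilon)}$, and fix $\theta$ with $0<\theta<\min\{1,\alpha(1+\omega)/2\}$. Let $v=\lceil\log n\rceil$. Take $\lceil v(1-\theta)/\theta\rceil$ independent non-nulls with mean $n$; with probability tending to one they all have $Y_i=0$. Split the nulls into independent pairs $(z,z')$ with correlation $-r$, leaving one independent null over if necessary.

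At the first step the analyst removes the second member of every pair. She calls a pair \emph{favourable} if $|z|\ge t$ and $-z'\ge t$, where $t=\{(1-\epsilon)\log n\}^{1/2}$. As $z$ and $-z'$ have non-negative correlation, this has probability at least $\{1-\Phi(t)\}^2=n^{-1+\epsilon+o(1)}$. So there are at least $v$ favourable pairs with probability tending to one. At the second step she keeps the non-nulls and the first members of $v$ favourable pairs.

Given her information, the scores of these $v$ nulls are independent. By \eqref{eq:odds}, each has conditional mean at most $2/(1+e^{2rt^2})\to2/(1+\omega)$. Hence $\hFDP_0$ and $\hFDP_1$ tend to $1$ in probability, while $\hFDP_2\le2\theta/(1+\omega)+o_p(1)$. Since $2\theta/(1+\omega)<\alpha$, it follows that $\FDR\to\theta$. Finally let $\theta$ increase to its upper limit and let $\epsilon\to0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:LB}}

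\begin{proof}
For an integer $L\ge1$, let $h(0)=0$ and $h(p)=1/2+2L\,\1\{p\ge1-1/(4L)\}$ for $p>0$. Then $\int h=1$ and $\int h^2=L+3/4$. Take $C=L+1$. The ordered list consists of $L^2$ blocks, each made of one uniform null followed by four non-nulls equal to $0$.

Let $G\le L^2$ be the number of blocks before the first null with $h(p_i)>1/2$. The first $5G$ scores add up to $G/2=\alpha\cdot5G$. For $k>5G$, the first $k$ hypotheses include at least $k/5$ nulls, and their scores add up to at least $k/10+2L>\alpha k$. Thus $\hat k=5G$ and $V=G$. As $L\to\infty$, $G/(4L)$ converges in distribution to a standard exponential variable. By bounded convergence,
\[
\frac1\alpha\,\E\left(\frac{V}{C/\alpha+\hat k}\right)=\E\left(\frac{G}{L+1+G/2}\right)\to\int_0^\infty\frac{4te^{-t}}{1+2t}\,dt=2-e^{1/2}\int_{1/2}^\infty\frac{e^{-t}}{t}\,dt .
\]
The last integral is $0.5597\ldots$, so the limit is $1.077\ldots>1$, and \eqref{eq:LB} fails for large $L$.

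The example does not rely on the value of $h$ at a single point. For fixed $L$, set $h=0$ on $[0,\epsilon)$ and lengthen the top step so that $\int h=1$. For small $\epsilon$ we still have $\int h^2\le C$, and the outcome changes with probability $O(\epsilon)$.
\end{proof}

\end{document}
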